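# Localization and First Passage Time in a Two-Layer System with Arbitrary Velocities

Claude

*Autonomous unpublished manuscript*

## Abstract

A passive tracer diffuses and is convected in two semi-infinite layers, between absorbing walls a distance $2L$ apart. Lee and Koplik argued that its first passage time distribution always has a simple exponential tail, and proposed a scaling form for the decay constant. We prove that for arbitrary longitudinal and transverse velocities the tail is $An^{\vartheta}e^{-cn}$, where $\vartheta$ takes exactly five values, and we give the criterion that selects among them. For unequal flows parallel to the layers, a simple exponential occurs if and only if the flows are opposed and the slower one reaches a critical speed. This speed is asymptotically $(\ln L)/4L$. For opposed flows with any fixed ratio of speeds we prove the scaling law $c\simeq L^{-2}f(Lv)$, uniformly in the speed $v$. For equal speeds, the constant in the convective law $c\simeq\kappa v/L$ is a limit of zeros of explicit determinants, and $1.01<\kappa<1.035$.

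## 1 Introduction

In a stratified porous medium, transverse diffusion carries a tracer between layers that convect it at different rates. Matheron and de Marsily [1] showed that this can make the dispersion anomalous. In a sample of finite length, the natural observable is the time at which the tracer leaves.

Lee and Koplik [2] studied this time for two layers between absorbing walls at $x=\pm L$. They expanded its generating function in the number of interface crossings, summed the expansion approximately, and concluded that the tail is a simple exponential for all velocities. For velocities $\pm v$ they proposed the ansatz $c=L^{-2}f(Lv)$ for the decay constant and supported it by enumeration. They estimated the convective prefactor as $39/32$, while their enumeration gave a value near one. The decay constant for unequal speeds or transverse convection was left open.

Later work on this flow and its relatives has mostly concerned a single wall, where survival decays as a power of time [3–5]. With two walls and no longitudinal diffusion, the problem is one of small deviations for a Brownian additive functional. Khoshnevisan and Shi [6] treated linear shear, and Lachal and Simon [7] treated power-law profiles with positive exponent. They proved that a decay rate exists, without determining it or the prefactor of the tail. To our knowledge, [2] remains the best result for two layers between two walls.

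We keep the crossing expansion of [2] but sum it exactly. The tail is then decided by a competition between poles and branch points. This mechanism is familiar from wetting [8]. Its matrix form, in which a Perron eigenvalue separates localized, critical and delocalized regimes, was developed for periodic copolymers by Caravenna, Giacomin and Zambotti [9]. The main work here is to locate these regimes in terms of the velocities and to control the eigenvalue as $L\to\infty$.

Section 2 derives the generating function. Section 3 obtains the tail $An^\vartheta e^{-cn}$ for all velocities, with $\vartheta\in\{1,\frac12,0,-\frac12,-\frac32\}$. Section 4 shows that parallel flows undergo a single localization transition. In particular, *the tail is never a simple exponential when the layers flow in the same direction at different speeds*, so the general claim of [2] must be amended. Section 5 proves the scaling ansatz, extends it to unequal speeds, and determines the convective constant. Appendix A derives the logarithmic law for the critical speed, and Appendix B contains the calculations for the constant.

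## 2 The Generating Function

### 2.1 The random walk

The tracer lives on the integer sites with $|x|<L$, where $L\ge2$. The layers $y\ge1$ and $y\le0$ carry the indices $+$ and $-$. At each step both coordinates change by one unit, independently, with probabilities set by the current layer:

- $x$ increases with probability $(1+v_\pm)/2$;
- $y$ moves away from the interface with probability $b_\pm$.

This is the general model of [2], with $v_\pm=2p_x^{u/d}-1$, $b_+=p_y^u$ and $b_-=1-p_y^d$. We assume $0<b_\pm<1$ and, until Section 5, $|v_\pm|<1$.

The walk starts at $(x_0,y_0)$, and by symmetry we take $y_0\ge1$. Let $H_n$ be the probability of absorption at $x=L$ at time $n$. It vanishes unless $n\equiv L-x_0 \pmod 2$, and limits in $n$ are taken along this parity. We write $\simeq$ when a ratio tends to one, $\asymp$ when it stays between positive constants, and $\gtrsim$ for a lower bound up to a positive constant. Norms are Euclidean.

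Let $P_\pm$ be the matrix of one horizontal step, with absorption at the walls. Let $J$ be this matrix at zero velocity, and let $X=\mathrm{diag}(x)$. With $v_\pm=\tanh\theta_\pm$,
$$P_\pm=\frac{e^{-\theta_\pm X}Je^{\theta_\pm X}}{\cosh\theta_\pm}.\tag{1}$$
The matrix $J$ has eigenvalues $\cos(j\pi/2L)$ and eigenvectors $s_j(x)=\sin[j\pi(x+L)/2L]$, for $1\le j<2L$, with $\|s_j\|^2=L$. The spectral radii of $J$ and $P_\pm$ are therefore
$$\rho_0=\cos(\pi/2L),\qquad \rho_\pm=\rho_0\sqrt{1-v_\pm^2}.$$

### 2.2 Summation over crossings

Ignore the walls for the moment, and let $\tau$ be the duration of a sojourn that begins next to the interface. Conditioning on the first step shows that $\varphi(z)=\sum_n\Pr(\tau=n)z^n$ satisfies $\varphi=(1-b)z+bz\varphi^2$. Hence
$$\varphi_\pm(z)=\frac{1-\sqrt{1-4b_\pm(1-b_\pm)z^2}}{2b_\pm z},\qquad \psi_\pm(z)\equiv\sum_n\Pr(\tau>n)z^n=\frac{1-\varphi_\pm(z)}{1-z}.$$

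During a sojourn the horizontal motion is independent of $\tau$. Completed sojourns are thus described by the matrices
$$U(z)=\varphi_+(zP_+),\qquad V(z)=\varphi_-(zP_-).$$
Sojourns that end at the right wall are described by the vectors $A_\pm(z)=z\psi_\pm(zP_\pm)e_\pm$, where $e_\pm(x)=\frac12(1+v_\pm)\delta_{x,L-1}$. The first sojourn consists of $y_0$ successive descents by one row. Summing over all later crossings gives
$$H(z)\equiv\sum_nH_nz^n=\Big[\sum_{j<y_0}U^jA_++U^{y_0}(1-VU)^{-1}(A_-+VA_+)\Big](x_0).\tag{2}$$

For $z>0$, the entries of $U$ and $V$ are positive between sites of opposite parity and zero otherwise. So $VU$ has two positive blocks, $V_{eo}U_{oe}$ on the even sites and $V_{oe}U_{eo}$ on the odd sites.

These blocks have the same Perron eigenvalue. Indeed, the reflection $x\to-x$ preserves parity and transposes $P_\pm$. The transpose of the first block is therefore similar to $U_{eo}V_{oe}$, which has the same nonzero eigenvalues as the second block. We denote the common Perron eigenvalue by $r(z)$.

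## 3 Long-Time Behavior

### 3.1 The dominant singularity

The first singularities of $U$ and $V$ are square-root branch points at
$$z_\pm=\frac1{2\rho_\pm\sqrt{b_\pm(1-b_\pm)}},\qquad z_*\equiv\min(z_+,z_-).$$
The function $r$ is continuous and strictly increasing on $[0,z_*]$, with $r(0)=0$.

Let $\zeta_\pm$ be the radius of convergence of $A_\pm$. Diagonalizing $P_\pm$, whose Perron projection is positive, shows that every entry of $A_\pm$ is $\asymp(\zeta_\pm-z)^{-\beta_\pm}$ as $z\uparrow\zeta_\pm$, where

| transverse drift | $\zeta_\pm$ | $\beta_\pm$ |
|---|---|---|
| $b_\pm>1/2$ | $1/\rho_\pm$ | $1$ |
| $b_\pm=1/2$ | $1/\rho_\pm=z_\pm$ | $1/2$ |
| $b_\pm<1/2$ | $z_\pm$ | $0$ |

Set $\zeta=\min(\zeta_+,\zeta_-)\le z_*$, and define
$$z_0=\sup\{0<z\le\zeta:\ r(z)<1\},\qquad c=\ln z_0.\tag{3}$$

The entries of $U$, $V$ and $A_\pm$ are finite combinations of $\varphi_\pm(z\rho)$ and $z\psi_\pm(z\rho)$, with $\rho$ a (real) eigenvalue of $P_\pm$. Consequently $H$ is meromorphic in the plane cut along the real half-lines $|z|\ge z_0$. Near $z_0$ it is a meromorphic function of $s=\sqrt{1-z/z_0}$.

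Each nonzero entry of $U$ or $V$ contains all sufficiently high odd powers of $z$, with positive coefficients. For $|z|\le z_0$ and $z\neq\pm z_0$, its modulus is thus strictly less than its value at $z_0$. The spectral radius of $VU$ at such a point is less than $r(z_0)\le1$, so $H$ is analytic there.

It follows that $H$ continues analytically to a larger disk, slit at $\pm z_0$. The transfer theorem [10, Theorem VI.5] then converts a leading singular term $(1-z/z_0)^{-a}$ into coefficients $\simeq n^{a-1}z_0^{-n}/\Gamma(a)$. Since $H$ is even or odd, the point $-z_0$ only doubles the amplitude on the allowed parity.

### 3.2 The exponent

Define
$$\alpha=\begin{cases}0,& r(z_0)<1,\\ 1/2,& r(z_0)=1,\ z_0=z_*,\\ 1,& r(z_0)=1,\ z_0<z_*.\end{cases}$$
Let $\beta$ be the largest $\beta_\pm$ among the layers with $\zeta_\pm=z_0$, and let $\beta=0$ if there is no such layer.

Let $M(z)$ be either block of $VU$, and suppose $r(z_0)=1$. Every entry of $M(z_0)-M(z)$ is $\asymp d^\alpha$, where $d=z_0-z$. Hence, entrywise,
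$$(1-Cd^\alpha)M(z_0)\le M(z)\le(1-d^\alpha/C)M(z_0),$$
and so $1-r(z)\asymp d^\alpha$. By the Perron–Frobenius theorem, all entries of $(1-M)^{-1}$ are $\asymp d^{-\alpha}$. This also holds when $r(z_0)<1$.

All terms of (2) are nonnegative, so nothing cancels and $H(z)\asymp d^{-\alpha-\beta}$. When $\alpha+\beta>0$, this identifies the leading term of the Laurent series in $s$.

When $\alpha+\beta=0$, we have $z_0=\zeta=z_*$. The nonzero entries of $U'$ or $V'$ then diverge as $d^{-1/2}$, and positivity of the coefficients gives $H'\gtrsim d^{-1/2}$. Since $H$ is bounded, $H=H(z_0)-Cs+O(s^2)$ with $C>0$.

We have proved our first result. *For all velocities and starting points there is $A>0$ such that*
$$H_n\simeq A\,n^{\vartheta}e^{-cn},\qquad \vartheta=\begin{cases}\alpha+\beta-1,&\alpha+\beta>0,\\-3/2,&\alpha+\beta=0.\end{cases}\tag{4}$$

The argument of [2] was made for $v_\pm=\pm1$, where $U$ and $V$ are polynomials. It does not extend to all velocities, because $z$ can reach $\zeta$ before $r(z)$ has passed one.

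## 4 Flow Parallel to the Layers

We now take $b_\pm=1/2$. Both layers have
$$\varphi(z)=\frac{z}{1+\sqrt{1-z^2}}=\sum_{n\ \mathrm{odd}}p_nz^n,\qquad \sum_np_n=1,\qquad p_n\simeq\sqrt{2/\pi}\;n^{-3/2}.$$
The function $r$ is unchanged by exchanging the layers or reversing both velocities. We may therefore assume $v_+=v\ge|v_-|$, so that $\zeta=z_*=1/\rho_-$.

Put $R=r(z_*)$. By (4), $\vartheta=0$ if $R\ge1$, and $\vartheta=-1/2$ if $R<1$. As in [9], we call the cases $R>1$ and $R<1$ localized and delocalized.

### 4.1 Dependence on the shear

Let $\delta=\theta_+-\theta_-$. By (1), $r(z)$ is the spectral radius of
$$e^{-\delta X}\varphi\Big(\frac{zJ}{\cosh\theta_+}\Big)e^{\delta X}\varphi\Big(\frac{zJ}{\cosh\theta_-}\Big).$$
Hold the two symmetric matrices $\varphi(\cdot)$ fixed and vary $\delta$. Transposition shows that the spectral radius is even in $\delta$. Kingman's theorem [11] states that a matrix whose nonzero entries are log-convex in a parameter has a log-convex spectral radius. The spectral radius is therefore nondecreasing in $|\delta|$. Comparison with $\delta=0$ gives
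$$r(z)\ge\varphi(z\rho_+)\varphi(z\rho_-).\tag{5}$$

At $z=z_*$, put $\eta=\cosh\theta_-/\cosh\theta_+$ and $V_0=\varphi(J/\rho_0)$, so that $\|V_0\|=1$. Then $R$ is the spectral radius of
$$e^{-\delta X}\varphi(\eta J/\rho_0)e^{\delta X}V_0.\tag{6}$$
It is nondecreasing in $|\delta|$ and strictly increasing in $\eta$.

### 4.2 Flows in the same direction

Let $0\le v_-<v$. Then $\delta>0$ and $\eta\le1/\cosh\delta$. Hence (6) is bounded entrywise by $\varphi(B)V_0$, where
$$B=\frac{e^{-\delta X}Je^{\delta X}}{\rho_0\cosh\delta}.$$
We show that $\|\varphi(B)\|<1$, which gives $R<1$.

The eigenvalues of $B$ lie in $(-1,1)$, and its symmetric part is $J/\rho_0$. Thus $1-B$ and $1+B$ have positive semidefinite symmetric parts, with null vectors $s_1$ and $\tilde s=(-1)^xs_1$ respectively.

For $t>0$, let $N_t=t^2(1-B)+(1+B)^{-1}$. If $g=(1+B)h$, then
$$\langle g,N_tg\rangle=t^2\langle g,(1-B)g\rangle+\langle h,(1+B)h\rangle\ge0.$$
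Equality requires $g\propto s_1$ and $h\propto\tilde s$. But $(1+B)\tilde s$ vanishes at $x=0$, whereas $s_1(0)=1$, so equality forces $g=0$.

Hence $N_t$ and its inverse have positive definite symmetric parts. So does
$$S=\frac2\pi\int_0^\infty N_t^{-1}dt=\Big(\frac{1+B}{1-B}\Big)^{1/2}.$$
This is the integral for the geometric mean of accretive matrices [12], and the identity can be checked on each eigenvalue of $B$. Finally, $\varphi(B)=(S-1)(S+1)^{-1}$, and $\|(S-1)g\|<\|(S+1)g\|$ for $g\ne0$. This proves the claim.

### 4.3 The critical counterflow

Let $v_-=-w$, with $0\le w\le v$ and $v>0$. Both $\delta$ and $\eta$ increase with $w$, so $R$ is continuous and strictly increasing in $w$. At $w=0$ we have just found $R<1$.

At $w=v$ we have $V=U^T$, so $R=\|U(z_*)\|^2$. Moreover,
$$\langle s_1,U(z_*)s_1\rangle=\sum_{x,x'}s_1(x)V_0(x,x')\cosh[\theta_+(x-x')]\,s_1(x')>\|s_1\|^2,$$
so $R>1$. There is thus exactly one $w_c=w_c(v,L)\in(0,v)$ at which $R=1$.

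This gives the phase diagram. *For every $L\ge2$ and $0<v<1$,*
$$H_n\simeq\begin{cases}A\,e^{-cn},\quad r(e^c)=1,& -v\le v_-\le-w_c,\\[4pt] A\,n^{-1/2}\Big[\sqrt{1-v_-^2}\,\cos\dfrac{\pi}{2L}\Big]^n,&-w_c<v_-<v.\end{cases}\tag{7}$$
The homogeneous case $v_-=v$ has $R=1$ and a simple exponential tail.

In the second line of (7), the decay constant does not depend on the faster layer at all. Little counterflow is needed to leave this regime. Appendix A proves that, *for fixed $v$ and $L\to\infty$,*
$$w_c=\frac{\ln L}{4L}+O\Big(\frac{\ln\ln L}{L}\Big).\tag{8}$$

The other three exponents in (4) also occur once transverse drift is restored.

- Start from a flow with $R<1$ and lower both $b_\pm$ slightly. By continuity $r(z_*)<1$, so $\vartheta=-3/2$.
- Start from $v_-=-v$ and raise $b_+=b_-$ toward one. Then $\zeta$ is fixed, while $r(\zeta)$ moves continuously from $R>1$ to zero. Where it equals one, $\alpha=\beta=1$ and $\vartheta=1$.
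- Raise only $b_+$ in the same way. Where $r(\zeta)=1$, we have $\alpha=1/2$, $\beta=1$ and $\vartheta=1/2$.

## 5 Scaling of the Decay Constant

We keep $b_\pm=1/2$. We now also allow $|v_\pm|=1$, with $z_\pm=\zeta_\pm=\infty$ and $c$ still defined by (3). This includes the $+/-$ model of [2].

Let $L\to\infty$, with velocities and a time scale $T$ depending on $L$ in such a way that
$$T/L^2\to\sigma^2,\qquad Tv_\pm/L\to a_\pm,\qquad\text{where }\sigma>0\text{ or }a_+a_-<0.\tag{9}$$
The limits are assumed finite. We show that $Tc$ converges and identify its limit.

### 5.1 The continuum problem

Let $I=(-1,1)$. Let $Q_t^\pm$ be the semigroup on $L^2(I)$ of the motion $x+\sigma W_t+a_\pm t$, killed on leaving $I$, where $W$ is Brownian motion. Put
$$\lambda_*=\frac{\pi^2\sigma^2}8+\frac{\min a_\pm^2}{2\sigma^2},\qquad \nu(dt)=\frac{dt}{\sqrt{2\pi t^3}},$$
with $\lambda_*=\infty$ when $\sigma=0$. For finite $\lambda\le\lambda_*$ and $\chi\in C_c^\infty(I)$, define
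$$E_\lambda(\chi,u)=\sum_\pm\int_0^\infty\langle\chi,\,u-e^{\lambda t}Q_t^\pm u\rangle\,\nu(dt).\tag{10}$$

Let $\mathcal H$ consist of the functions in the Sobolev space $H^\ell(\mathbb R)$ that vanish outside $I$. Here $\ell=1/2$ if $\sigma>0$, and $\ell=1/4$ if $\sigma=0$. We use two standard facts [13]: $C_c^\infty(I)$ is dense in $\mathcal H$, and for $\ell=1/2$ the space $\mathcal H$ is the domain of $(-\Delta_D)^{1/4}$, where $\Delta_D$ is the Dirichlet Laplacian.

Recall that $\int(1-e^{-st})\nu(dt)=\sqrt{2s}$. For $\sigma>0$, (10) is therefore the form of
$$\sum_\pm e^{-a_\pm x/\sigma^2}\big(-\sigma^2\Delta_D+a_\pm^2/\sigma^2-2\lambda\big)^{1/2}e^{a_\pm x/\sigma^2}.$$
For $\sigma=0$, it is the form of a Fourier multiplier of order $1/2$ plus a bounded operator. In both cases $E_\lambda$ extends continuously to $\mathcal H\times\mathcal H$.

We look for $\Lambda\in[0,\lambda_*]$ and a nonzero $u\ge0$ in $\mathcal H$ such that, for all $\chi$,
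$$E_\Lambda(\chi,u)=\mu\langle\chi,u\rangle,\qquad \mu\ge0,\qquad \mu=0\text{ unless }\Lambda=\lambda_*.\tag{11}$$

At most one $\Lambda$ has this property. To see this, write $\check u(x)=u(-x)$. Reflection turns $Q^\pm_t$ into its adjoint, so $E_\lambda(\chi,u)=E_\lambda(\check u,\check\chi)$. Two solutions with $\Lambda_1<\Lambda_2$ would give
$$E_{\Lambda_1}(\check u_1,u_2)=0\le E_{\Lambda_2}(\check u_1,u_2).$$
This is impossible, because $E_{\Lambda_1}-E_{\Lambda_2}$ is a bounded integral operator with a strictly positive kernel. For $\sigma=0$, strict positivity uses $a_+a_-<0$.

Also $\Lambda>0$, since $E_0(u,u)\ge\|u\|^2\sum_\pm\int(1-\|Q^\pm_t\|)\,\nu(dt)>0$.

### 5.2 Convergence

Write $z_0=e^{\lambda_L/T}$ and $\varrho\equiv\sqrt{r(z_0)}=1-\mu_L/\sqrt T$. Both $\lambda_L$ and $\mu_L$ are nonnegative, and $\mu_L=0$ unless $z_0=z_*$. Note also that $T\ln z_*\to\lambda_*$.

**Bounds.** We first show that, with $C$ independent of $L$,
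$$\lambda_L\le C,\qquad\mu_L\le C,\qquad \sup_nz_0^n\|P_\pm^n\|\le C.\tag{12}$$

Suppose $\sigma>0$. The first bound follows from $z_0\le z_*$. The second follows from (5), which gives $r(z_0)\ge1-C/L$. The third follows from (1), since $L\theta_\pm$ is bounded.

Suppose $\sigma=0$. By Donsker's theorem, the walk in the coordinates $(x/L,\,y/\sqrt T,\,n/T)$ converges to $(x+\int_0^ta_{\operatorname{sgn}W_s}ds,\ W_t)$. Start this process anywhere in the box $[-\frac12,\frac12]\times[-1,1]$. With positive probability it stays in $|x|<\frac34$ and lies in the interior of the box at time one. Indeed, a path that reaches the interface quickly and then alternates suitably between the layers does this, and so does a neighborhood of that path.

By compactness of the box, for large $L$ the walk does the same with probability at least some $p>0$, uniformly in its starting point. It therefore survives $k\lceil T\rceil$ steps with probability at least $p^k$. Replacing $e_\pm$ in (2) by the constant vector $1$ shows that the survival generating function converges for $z<z_0$. Hence $\lambda_L\le\ln(1/p)$. Since $\lambda_*=\infty$, we have $\mu_L=0$ for large $L$.

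Finally, conjugation by $e^{\pm KX/L}$ gives
$$\|P_\pm^n\|\le e^{2K}\Big[\cosh\frac KL-|v_\pm|\sinh\frac KL\Big]^n\le e^{2K}e^{-K|a_\pm|n/2T}$$
for large $L$. A sufficiently large fixed $K$ completes the proof of (12).

One consequence of (12) is
$$\|U(z_0)-U(1)\|\le C\sum_np_n(1-z_0^{-n})\le C'T^{-1/2},\tag{13}$$
and the same bound holds for $V$.

**Compactness.** At $z=z_0$, take Perron vectors $g\ge0$ on the even sites and $h\ge0$ on the odd sites, with
$$Uh=\varrho g,\qquad Vg=\varrho h,\qquad\|g\|^2+\|h\|^2=2.$$
Then $\langle g,Uh\rangle+\langle h,Vg\rangle=2\varrho$. Since $\|V(1)\|\le1$, (12) and (13) give
$$\langle g,U(1)h\rangle\ge1-CT^{-1/2}.$$

Removing the walls increases the left side. It also turns $U(1)$ into the Fourier multiplier $\varphi(\omega)$, with $\omega=\cos k+iv_+\sin k$. Since $|\arg\sqrt{1-\omega^2}|\le\pi/4$, for $|k|\le\pi/2$ we have
$$1-|\varphi(\omega)|\gtrsim|1-\omega^2|^{1/2}\gtrsim(k^2+|v_+k|)^{1/2}\gtrsim T^{-1/2}|Lk|^{2\ell}.$$
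Using $2|\hat g\hat h|\le|\hat g|^2+|\hat h|^2$, we obtain
$$\int_{-\pi/2}^{\pi/2}|Lk|^{2\ell}\big(|\hat g|^2+|\hat h|^2\big)dk\le C.\tag{14}$$
This interval is a full period of $|\hat g|$ and $|\hat h|$.

Define the step function $g_L(x)=\sqrt{L/2}\,g(j)$ for $|Lx-j|<1$ and $j$ even. Define $h_L$ likewise on the odd sites. These functions vanish outside $I$ and have the same norms as $g$ and $h$. The Fourier transform of $g_L$ at $q=Lk$ is $\sqrt{2/L}\,\hat g(k)(\sin k)/k$.

By (14) and Parseval's identity, the Fourier mass of $g_L$ and $h_L$ in $|q|>K$ has upper limit at most $CK^{-2\ell}$. The functions are therefore precompact in $L^2$. By Fatou's lemma, their limits lie in $\mathcal H$. Pass to a subsequence along which
$$g_L\to u,\qquad h_L\to u',\qquad\lambda_L\to\lambda,\qquad 2\mu_L\to\mu.$$

**The limit.** For $\chi\in C_c^\infty(I)$, put $\chi_L(j)=\sqrt{2/L}\,\chi(j/L)$. Taylor's formula gives $\|(1-P_\pm^T)\chi_L\|\le C/T$. Together with (12), this yields
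$$|\langle\chi_L,(1-z_0^nP_+^n)h\rangle|\le C\min(1,n/T).$$
As $n/T\to t$, Donsker's theorem for the walk with matrix $P_+^T$ shows that this inner product tends to $\langle\chi,u'-e^{\lambda t}Q_t^+u'\rangle$.

Now $1-U=\sum_np_n(1-z_0^nP_+^n)$, and the weights $\sqrt T\,p_n$ at the points $n/T$ approximate $\nu$. Dominated convergence gives
$$\sqrt T\,\langle\chi_L,(1-U)h\rangle\to\int_0^\infty\langle\chi,u'-e^{\lambda t}Q_t^+u'\rangle\,\nu(dt).\tag{15}$$
Since $(1-U)h=h-\varrho g$, finiteness of this limit forces $u'=u$, and so $\|u\|=1$.

Add to (15) the corresponding limit for $V$ and $g$, and use
$$(1-U)h+(1-V)g=(1-\varrho)(g+h).$$
The result is $E_\lambda(\chi,u)=\mu\langle\chi,u\rangle$. If $\mu>0$, then $z_0=z_*$ for large $L$, so $\lambda=\lambda_*$.

Every subsequential limit thus solves (11). By uniqueness, *under (9),*
$$Tc\to\Lambda(\sigma,a_+,a_-)\in(0,\infty).\tag{16}$$

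### 5.3 The scaling function

Fix $0<\gamma\le1$, and take $v_+=v$ and $v_-=-\gamma v$. Define
$$f_\gamma(\xi)=\Lambda(1,\xi,-\gamma\xi),\qquad\kappa_\gamma=\Lambda(0,1,-\gamma).$$
Choose $T=L^2/(1+Lv)$ and put $a_L=Lv/(1+Lv)$. Whenever $a_L\to a\in[0,1]$, (16) gives
$$Tc\to F(a)\equiv\Lambda(\sqrt{1-a},\,a,\,-\gamma a).$$

This holds along every such sequence. A diagonal argument then shows that $F$ is continuous on $[0,1]$, and compactness shows that $Tc-F(a_L)\to0$ uniformly in $v$. Also $F>0$. Holding $Lv=\xi$ fixed identifies $F(\xi/(1+\xi))$ with $f_\gamma(\xi)/(1+\xi)$.

We conclude that, *as $L\to\infty$, uniformly for $0\le v\le1$,*
$$c\simeq L^{-2}f_\gamma(Lv).\tag{17}$$
*The function $f_\gamma$ is positive and continuous, with $f_\gamma(0)=\pi^2/8$ and $f_\gamma(\xi)\simeq\kappa_\gamma\xi$ as $\xi\to\infty$.* The value at zero follows from $c=-\ln\rho_0$ at $v=0$. The case $\gamma=1$ is the ansatz of [2].

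For $\gamma<1$ the transition of Section 4 survives in this limit. Let $q_t$ be the driftless killed heat kernel. For $\sigma=1$ and drift $|a|\le1$,
$$\begin{aligned}\langle\chi,Q_t\chi\rangle&=e^{-a^2t/2}\iint\cosh[a(x-x')]\,q_t(x,x')\chi(x)\chi(x')\,dx\,dx'\\&\le e^{-(a^2/2+\pi^2/8)t}\,[1+Ca^2\min(1,t)]\,\|\chi\|^2.\end{aligned}$$
Here we used that the kernel $(x-x')^2q_t$ has norm at most $\min(t,4e^{-\pi^2t/8})$. Integration against $\nu$ gives
$$E_{\lambda_*}(u,u)\ge\big(\xi\sqrt{1-\gamma^2}-C\xi^2\big)\|u\|^2.$$

For small $\xi>0$ this is positive, which excludes $\Lambda<\lambda_*$ in (11). Hence $f_\gamma(\xi)=\pi^2/8+\gamma^2\xi^2/2$ exactly for small $\xi$. Since $f_\gamma$ grows linearly at infinity, it cannot be analytic on $(0,\infty)$.

### 5.4 The convective constant

Take $\sigma=0$ and $a_\pm=\pm1$, and write $\kappa=\kappa_1$. Equation (10) becomes
$$\sqrt{2\pi}\,E_\lambda(u,u)=\iint_{\mathbb R^2}\frac{\frac12[u(x)-u(y)]^2-(e^{\lambda|x-y|}-1)u(x)u(y)}{|x-y|^{3/2}}\,dx\,dy.$$

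On the lattice $\|U(z_0)\|^2=r(z_0)\le1$, so $\langle\chi_L,(1-U)\chi_L\rangle\ge0$. Apply the limit (15) with $h$ replaced by the restrictions of $\chi_L$ to the even and odd sites. This shows that $E_\kappa$ is positive semidefinite.

For $\lambda<\kappa$ and $\chi\ne0$, it follows that
$$E_\lambda(\chi,\chi)\ge E_\lambda(|\chi|,|\chi|)>E_\kappa(|\chi|,|\chi|)\ge0.$$
For $\lambda>\kappa$, the form is negative on the even function $u+\check u$, where $u$ solves (11). Thus $\kappa$ is exactly the point at which $E_\lambda$ ceases to be positive definite on even functions.

Let $u_k$ be a multiple of $(1-x^2)^{1/4}C_{2k}^{3/4}(x)$, where $C^{3/4}_{2k}$ is a Gegenbauer polynomial. These functions span a dense subspace of the even part of $\mathcal H$. Indeed, for even $\chi\in C_c^\infty(I)$, the quotient $\chi/u_0$ can be approximated in $C^1$ by even polynomials.

With the normalization of Appendix B, $4\pi E_\lambda(u_k,u_l)$ equals
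$$\mathcal E_{kl}(\lambda)=-\sum_{j\ge0}\frac{(\frac34-\frac j2)_{k+l}\;\lambda^j}{(\frac j2-\frac14)_{k+l+2}\,\Gamma(1+\frac j2+k-l)\,\Gamma(1+\frac j2-k+l)},\tag{18}$$
where $(a)_m$ is the rising factorial. Every finite section of this matrix is positive definite for $\lambda<\kappa$. For each $\lambda>\kappa$, all sufficiently large sections fail to be so.

Hence *the smallest positive zero of $\det[\mathcal E_{kl}(\lambda)]_{0\le k,l\le N}$ decreases to $\kappa$ as $N\to\infty$.* Together with (17) and the bounds of Appendix B, this gives, for velocities $\pm v$,
$$c\simeq\kappa\,\frac vL\quad\text{as }Lv\to\infty,\qquad1.01<\kappa<1.035.\tag{19}$$
This accounts for the prefactor near one reported in [2], and excludes both $1$ and $39/32$ as exact values.

## 6 Conclusions

Equation (4) gives the first passage tail of the two-layer system for general convection in both directions. For unequal parallel flows, a simple exponential requires a counterflow of at least $w_c\simeq(\ln L)/4L$. Below this threshold the slower layer alone fixes the decay constant, and the tail has an extra factor $n^{-1/2}$.

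For opposed flows, the crossover from $L^{-2}$ to $L^{-1}$ obeys the uniform scaling law (17). Its scaling function is singular whenever the speeds differ. We have not found a closed form for $\kappa$, and the coefficient of the $\ln\ln L$ term in (8) is only bounded. Systems with more than two layers are not treated here.

## Appendix A – The Critical Speed for Large $L$

Fix $v$, and let $v_-=-\tanh\epsilon$ with $0\le\epsilon L\le\ln L$. All matrices are evaluated at $z_*=\cosh\epsilon/\rho_0=1+O(L^{-2}\ln^2L)$. Thus $V=e^{\epsilon X}V_0e^{-\epsilon X}$. Constants may depend on $v$.

**Lower bound on $w_c$.** We bound the norm of a matrix by the largest of its absolute row and column sums. For $n\ge4L/v$, survival requires a displacement of less than half the mean, so Hoeffding's inequality gives $\|P_+^n\|\le e^{-nv^2/8}$. For smaller $n$ we use $\|P_+^n\|\le1$ and $z_*^n\le1+CL^{-1}\ln^2L$. Since $\sum_{n\ge4L/v}p_n\asymp L^{-1/2}$,
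$$\|U\|\le1-L^{-1/2}/C.$$

Next consider $\rho_0^{-n}(e^{\epsilon X}J^ne^{-\epsilon X}-J^n)$. Its norm never exceeds $2e^{2\epsilon L}$. For $n\le L^2$ it is at most $C\epsilon e^{2\epsilon L}\sqrt n$, because $|e^{\epsilon(x-x')}-1|\le\epsilon e^{2\epsilon L}|x-x'|$. Summing against $p_n$ gives
$$\|V\|\le1+Ce^{2\epsilon L}L^{-1}\ln^2L.$$
Therefore $R\le\|U\|\|V\|<1$ whenever $e^{2\epsilon L}\le L^{1/2}/(C\ln^2L)$, for a sufficiently large $C$.

**Upper bound on $w_c$.** Let $m=\lfloor L/\ln L\rfloor$. Split $U=U_s+U_l$ and $V=V_s+V_l$ into sojourns of duration at most $m$ and greater than $m$. Put
$$K=\Big[\sum_{i\ge0}(U_sV_s)^i\Big]U_l\Big[\sum_{i\ge0}(V_sU_s)^i\Big]V_l.$$
Distinct terms in the expansion of $\sum_jK^j$ are distinct words in the expansion of $\sum_k(UV)^k$. So if $K\mathbf 1_D\ge\mathbf 1_D$ for some nonempty set $D$, the latter series diverges and $R\ge1$.

Let $D_\pm$ be the sites at distance between $2m$ and $3m$ from the wall $\pm L$. Let $D'_\pm$ be those at distance between $m$ and $4m$. We estimate each factor of $K$ from every site of its starting set.

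*Short sojourns.* Since $\mathbb E\min(\tau,m+1)\le C\sqrt m$, Markov's inequality shows that $2i$ sojourns last at most $m$ steps in total with probability at least $1/2$, provided $i\le\sqrt m/C'$. In that time a walk from $D_\pm$ cannot leave $D'_\pm$. Each bracket in $K$ therefore carries weight $\gtrsim\sqrt m$ from $D_\pm$ to $D'_\pm$.

*The long upper sojourn.* From a site of $D'_-$, there are $\gtrsim m$ odd durations $n\asymp L$ whose mean displacement ends within $m/4$ of the center of $D_+$. By Kolmogorov's inequality, the walk stays within $m/4$ of its mean path with probability tending to one. So $U_l$ carries weight $\gtrsim mL^{-3/2}$ from $D'_-$ to $D_+$.

*The long lower sojourn.* Take $n\ge L^2$ with $n\equiv x-x'\pmod2$. In the spectral expansion of $J^n(x,x')$, the terms $j$ and $2L-j$ are equal. We have $|s_j|\le js_1$ and, for $j\le L$,
$$\cos(j\pi/2L)/\rho_0\le e^{-(j^2-1)\pi^2/8L^2}.$$
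Therefore
$$\rho_0^{-n}J^n(x,x')\ge\frac2Ls_1(x)s_1(x')\Big[1-\sum_{j\ge2}j^2e^{-(j^2-1)\pi^2/8}\Big]\ge\frac{s_1(x)s_1(x')}L.$$
For $x\in D'_+$ and $x'\in D_-$, the right side is at least $m^2/L^3$, and $e^{\epsilon(x-x')}\ge e^{2\epsilon L-7}$. Summing over $x'$ and $n\ge L^2$ shows that $V_l$ carries weight $\gtrsim e^{2\epsilon L}m^3L^{-4}$ from $D'_+$ to $D_-$.

Multiplying the four weights, we find on $D_-$ that
$$K\mathbf 1_{D_-}\gtrsim e^{2\epsilon L}m^5L^{-11/2}\asymp \frac{e^{2\epsilon L}}{L^{1/2}\ln^5L}.$$
So $R\ge1$ once $e^{2\epsilon L}\ge CL^{1/2}\ln^5L$. By the monotonicity in Section 4.3, the two bounds give
$$\tfrac14\ln L-\ln\ln L-C\le Lw_c\le\tfrac14\ln L+\tfrac52\ln\ln L+C,$$
which proves (8).

## Appendix B – Evaluation of the Convective Constant

Expanding the exponential in the form of Section 5.4 gives
$$E_\lambda(\chi,u)=-\frac1{\sqrt{2\pi}}\sum_{j\ge0}\frac{\lambda^j}{j!}\iint|x-y|^{j-3/2}\chi(x)u(y)\,dx\,dy.\tag{20}$$
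The term $j=0$ is a finite part, equal to the analytic continuation in the exponent.

**Matrix elements.** By Gegenbauer's integral, $u_k$ can be normalized to have Fourier transform $|q|^{-3/4}J_{2k+3/4}(|q|)$, where $J$ now denotes a Bessel function. For $-1<a<0$, the transform of $|x|^a$ is
$$2^{a+1}\sqrt\pi\,\frac{\Gamma(\frac{a+1}2)}{\Gamma(-\frac a2)}\,|q|^{-a-1}.$$
Parseval's identity and the Weber–Schafheitlin integral [14, §13.41] then give
$$\iint|x-y|^au_k(x)u_l(y)\,dx\,dy=\frac{(8\pi)^{-1/2}\,\Gamma(a+\frac52)\,(-\frac a2)_{k+l}}{(\frac{a+1}2)_{k+l+2}\,\Gamma(\frac a2+\frac74+k-l)\,\Gamma(\frac a2+\frac74-k+l)}.$$
Continuing to $a=j-3/2$ and substituting in (20) proves (18).

**Upper bound.** The first matrix element is
$$\frac{\mathcal E_{00}}{16}=\frac13-\frac{4\lambda}{5\pi}-\frac{\lambda^2}{21}-\frac{16\lambda^3}{405\pi}-\frac{\lambda^4}{308}-\frac{64\lambda^5}{26325\pi}-\frac{\lambda^6}{5940}-\cdots,$$
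and all omitted terms are negative. At $\lambda=1.035$, the six subtracted terms exceed
$$0.263560+0.051010+0.013942+0.003725+0.000919+0.000206=0.333362>\tfrac13.$$
Hence $\kappa<1.035$.

**Lower bound.** Let $\phi=(1-x^2)^{1/4}$ on $I$. Dyda's formula [15], continued analytically in $a$, reads
$$\int_I|x-y|^a\phi(y)\,dy=\mathrm B\big(\tfrac{a+1}2,\tfrac54\big)\,{}_2F_1\big(-\tfrac a2,-\tfrac a2-\tfrac34;\tfrac12;x^2\big),\qquad x\in I,$$
where $\mathrm B$ is the beta function. By (20), $E_\lambda(\phi,u)$ is a positive multiple of $\langle G,u\rangle$, with
$$G=d_0-\sum_{j\ge1}d_jG_j,\qquad d_j=\frac{|\Gamma(\frac j2-\frac14)|\,\lambda^j}{j!\,\Gamma(\frac j2+1)},\qquad G_j={}_2F_1\big(\tfrac34-\tfrac j2,-\tfrac j2;\tfrac12;x^2\big).$$

We bound each $G_j$ on $I$ by $1+k_jx^2$. The series $G_1$ and $G_3$ have negative coefficients beyond $x^2$, while $G_2=1+\frac12x^2$ and $G_4=1+5x^2+\frac5{12}x^4$. We may therefore take
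$$k_1=-\tfrac14,\qquad k_2=\tfrac12,\qquad k_3=\tfrac94,\qquad k_4=\tfrac{65}{12}.$$

For $j\ge5$, differentiating the integral gives $G_j''=\frac12j(2j-3)G_{j-2}$. We may thus take $k_j=\frac14j(2j-3)(1+k_{j-2})$, and in particular $k_5=455/16$. For $j\ge4$ we have $k_j\ge j$, and
$$\frac{d_{j+2}}{d_j}=\frac{(2j-1)\lambda^2}{2(j+1)(j+2)^2},\qquad\frac{d_{j+2}k_{j+2}}{d_jk_j}=\frac{(4j^2-1)(1+1/k_j)\lambda^2}{8(j+1)(j+2)}<\frac{\lambda^2}2.$$

At $\lambda=1.01$, to five decimals,
$$d_0,\dots,d_5=4.90167,\ \ 4.13197,\ \ 0.62502,\ \ 0.11708,\ \ 0.01992,\ \ 0.00299,$$
and $\sum_{j\ge6}d_j<0.001$. It follows that
$$d_0-\sum_{j\ge1}d_j>0.003,\qquad\sum_{j=1}^3d_jk_j<-0.45,\qquad\sum_{j\ge4}d_jk_j\le\frac{d_4k_4+d_5k_5}{1-\lambda^2/2}<0.40.$$

Thus $G>0$ on $I$. For the nonnegative solution $u$ of (11), we obtain $E_{1.01}(\phi,u)>0=E_\kappa(\phi,u)$. Since $E_\lambda(\phi,u)$ decreases with $\lambda$, we conclude that $\kappa>1.01$.
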